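# Adaptive nonparametric instrumental quantile regression

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the estimation of the structural function in nonparametric instrumental quantile regression, a nonlinear ill-posed problem with an unknown operator. The procedures known to attain minimax rates in this model are tuned with the unknown smoothness and degree of ill-posedness. Their analysis also needs a source condition or a curvature condition on the operator. We select the dimension of a sieve minimum distance estimator by the penalized Lepski-type contrast that Comte and Johannes used in functional linear regression. Our random penalty is the diameter of a level set of the empirical criterion, so no derivative of the operator has to be estimated. The resulting estimator attains the minimax rate up to a constant, for the function and its derivatives, in mildly and severely ill-posed problems. This holds whenever the smoothness exceeds a degree of nonlinearity, which can be much smaller than the degree of ill-posedness, and it covers cases in which both classical conditions fail. The threshold is sharp: below it no estimator is uniformly consistent, although the linearized operator is injective.

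## 1. Introduction

In instrumental quantile regression a real response $Y$ depends on a regressor $X$ that may be related to the error. An instrument $W$ is available such that
$$
Y=g(X)+U,\qquad P(U\le 0\mid W)=\tau, \tag{1.1}
$$
for a given $\tau\in(0,1)$. From an i.i.d. sample of $(Y,X,W)$ of size $n$, we wish to estimate the structural function $g$ at the minimax rate without knowing how smooth $g$ is or how informative $W$ is.

Model (1.1) underlies the analysis of quantile treatment effects and of nonseparable structural equations [9, 10]. It can be written as $A(g)=0$, where $A$ is a nonlinear integral operator determined by the unknown law of the data. The main estimators are based on Tikhonov regularization [14, 18], on sieve minimum distance [7, 10] and on Newton iterations [12, 13]. Each involves a tuning parameter.

Let $T$ be the derivative of $A$ at $g$. Suppose that the singular values of $T$ decay like $j^{-a}$ and that the coefficients of $g$ are square summable against $j^{2p}$. For the linear model of instrumental mean regression, the minimax mean integrated squared error is of order $n^{-2p/(2p+2a+1)}$ [8]. In model (1.1), rates of this form have been obtained under two kinds of hypotheses.

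Horowitz and Lee [18] assume a Lipschitz derivative and a source condition, which in this scale requires $p\ge a$. The same restriction appears in the local identification theorem of Chen, Chernozhukov, Lee and Newey [5]. It excludes all Sobolev classes when the singular values decay exponentially. Chen and Pouzo [7] instead assume a local curvature condition, and Dunker et al. [13] a tangential cone condition. These compare $\|A(h)\|$ with $\|T(h-g)\|$. For $p<a$ that comparison fails already in a location model (Remark 3.2).

Data-driven tuning is well developed for the linear model; see [1, 4, 6, 17]. For nonlinear instrumental equations, the closest result is that of Dunker [12], who stops a Newton iteration by Lepski's principle. It rests on a source condition and loses a logarithmic factor. Recent adaptive results for nonlinear inverse problems [15, 25] concern known forward maps. To our knowledge, two questions about (1.1) have remained open. Can a data-driven estimator attain the minimax rate up to a constant? And how much smoothness is needed for that rate to be attainable at all?

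We answer both, starting from an idea of Comte and Johannes [11], itself inspired by Goldenshluger and Lepski [16]. They choose the dimension of a Galerkin estimator by minimizing a Lepski-type contrast plus a random penalty, and the penalty estimates how strongly the unknown operator amplifies noise. Their penalty involves the inverse of an empirical matrix. No such matrix is at hand in (1.1), since the empirical operator is piecewise constant. We use instead the diameter of the set of near-minimizers of the empirical criterion. This gives a risk bound that needs no assumption on identification, linearization or ill-posedness.

We then introduce a degree of nonlinearity $q$. If the joint density has a bounded derivative in $y$, one can take $q=a$. Smoothness of the density in the instrument lowers $q$, and $q=1/2$ is possible even in severely ill-posed problems. For $p>q$ our estimator attains the minimax rate up to a constant, given that $g$ is identified in the parameter space. On small parameter spaces identification is automatic. For $p<q$ no estimator is uniformly consistent, however small the parameter space.

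Section 2 defines the procedure and proves the general risk bound. Section 3 contains the lower bounds, the threshold and the optimality of the procedure, illustrated in three configurations. The technical proofs are collected in the Appendix.

## 2. Methodology

Let $X\in[0,1]^d$ and $W\in[0,1]^{d'}$. Fix orthonormal bases $(e_j)$ of $L^2([0,1]^d)$ and $(\psi_k)$ of $L^2([0,1]^{d'})$. We write $\|\cdot\|$ for $L^2$-norms, $|\cdot|$ for Euclidean norms and $[h]_j$ for coefficients. For a positive sequence $w$, let $\|h\|_w^2=\sum_jw_j^2[h]_j^2$. The orthogonal projection onto $V_m=\operatorname{span}(e_1,\dots,e_m)$ is $\Pi_m$, and $\Pi_m^\perp=I-\Pi_m$. With $m$ unknown coefficients we use $\ell_m$ instrument functions.

**Assumption 2.1.** The vector $(Y,X,W)$ has a Lebesgue density $f$, and the density $f_W$ of $W$ is bounded by $D\ge1$. Moreover, $\sum_{k\le \ell}\psi_k^2\le\zeta^2\ell$ for all $\ell$, and $(\ell_m)$ is nondecreasing with $m\le\ell_m\le Lm$.

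Define
$$
A(h)(w)=f_W(w)\{P(Y\le h(X)\mid W=w)-\tau\},
$$
so that (1.1) reads $A(g)=0$. As in [10], we work on a given compact parameter space,
$$
\mathcal H=\{h:\|h\|_\alpha\le R\},
$$
where $\alpha$ is nondecreasing and unbounded with $\alpha_1=1$. The loss is $\|\cdot\|_\omega^2$, where $\omega$ is nondecreasing and $1\le\omega\le\alpha$. The choice $\omega=1$ gives the integrated squared error, and polynomial weights correspond to derivatives.

### 2.1. Sieve minimum distance estimator

Let $\psi_{(m)}=(\psi_1,\dots,\psi_{\ell_m})^t$ and
$$
\xi_{i,m}(h)=\big(\mathbb 1\{Y_i\le h(X_i)\}-\tau\big)\psi_{(m)}(W_i).
$$
The vector $A_m(h)=\mathbb E\,\xi_{1,m}(h)$ consists of the first $\ell_m$ coefficients of $A(h)$. It is continuous in $h\in L^2$, because $P(Y=h(X))=0$. Its empirical version is $\widehat A_m(h)=n^{-1}\sum_i\xi_{i,m}(h)$. On $\mathcal H_m=\mathcal H\cap V_m$ we choose
$$
\widehat g_m\in\operatorname*{arg\,min}_{h\in\mathcal H_m}|\widehat A_m(h)|,\qquad g_m\in\operatorname*{arg\,min}_{h\in\mathcal H_m}|A_m(h)|.
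$$
The first is a sieve minimum distance estimator as in [7], and the second is its population counterpart.

### 2.2. Data-driven sieve minimum distance estimator

We take $n$ even, discarding one observation if necessary, and put $M=\lfloor\sqrt n\rfloor$. The noise in $\widehat A_m$ is measured by the maximal discrepancy between two half samples, a device taken from [2]:
$$
\widehat\Delta_m=\sup_{h\in\mathcal H_m}\Big|\frac1n\sum_{i=1}^n(-1)^i\xi_{i,m}(h)\Big|,\qquad \widehat t_m=2\widehat\Delta_m+\sqrt{m/n}.
$$
The random penalty is the $\|\cdot\|_\omega$-diameter of a level set:
$$
\widehat S_m=\{h\in\mathcal H_m:|\widehat A_m(h)|\le|\widehat A_m(\widehat g_m)|+2\widehat t_m\},\qquad \widehat{\mathrm{pen}}_m=\operatorname{diam}_\omega\widehat S_m. \tag{2.1}
$$
Diameters of sets of near-minimizers also appear in localized bounds for empirical risk minimization [21]. Following [11], we set
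$$
\Psi_m=\max_{m\le k\le M}\big(\|\widehat g_k-\widehat g_m\|_\omega-\widehat{\mathrm{pen}}_k\big)_+,\qquad \widehat m=\operatorname*{arg\,min}_{1\le m\le M}\{\Psi_m+\widehat{\mathrm{pen}}_m\}, \tag{2.2}
$$
where the smallest minimizer is taken. The final estimator is $\widehat g_{\widehat m}$. The rule has no constant to calibrate.

The next lemma is a variant of Lemma 2.1 in [11]. Because the norms in (2.2) are not squared, the penalties need not be monotone.

**Lemma 2.1.** *Let $\mathrm{bias}_m=\max_{m\le k\le M}\|g_k-g\|_\omega$. If $\|\widehat g_k-g_k\|_\omega\le\widehat{\mathrm{pen}}_k$ for all $m\le k\le M$, then*
$$
\|\widehat g_{\widehat m}-g\|_\omega\le5\,\widehat{\mathrm{pen}}_m+5\,\mathrm{bias}_m .
$$

*Proof.* The triangle inequality gives $\Psi_m\le\widehat{\mathrm{pen}}_m+2\,\mathrm{bias}_m$. The distance $\|\widehat g_{\widehat m}-\widehat g_m\|_\omega$ is at most $\Psi_m+\widehat{\mathrm{pen}}_{\widehat m}$ if $\widehat m\ge m$, and at most $\Psi_{\widehat m}+\widehat{\mathrm{pen}}_m$ if $\widehat m<m$. By the definition of $\widehat m$, both bounds are at most
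$$
2\Psi_m+2\,\widehat{\mathrm{pen}}_m\le4\,\widehat{\mathrm{pen}}_m+4\,\mathrm{bias}_m.
$$
It remains to add $\|\widehat g_m-g\|_\omega\le\widehat{\mathrm{pen}}_m+\mathrm{bias}_m$. ∎

To compare the penalty with a deterministic quantity, let
$$
Z_m=\sup_{h\in\mathcal H_m}|\widehat A_m(h)-A_m(h)|,\qquad \mathcal E_m=\{Z_m\le\widehat t_m\le\kappa\sqrt{m/n}\}.
$$
The following result is proved in Appendix C.

**Proposition 2.2.** *Under Assumption 2.1 there are $\kappa,C,c>0$, depending only on $D,\zeta,L$, such that $P(\mathcal E_m^c)\le Ce^{-cm}$ for all $1\le m\le M$.*

With this $\kappa$, define
$$
S_m=\{h\in\mathcal H_m:|A_m(h)|\le|A_m(g_m)|+4\kappa\sqrt{m/n}\},\qquad \mathrm{pen}_m=\operatorname{diam}_\omega S_m .
$$

**Theorem 2.3.** *Under Assumption 2.1, for every $g\in\mathcal H$ and every $1\le m\le M$,*
$$
\mathbb E\|\widehat g_{\widehat m}-g\|_\omega^2\le50(\mathrm{pen}_m^2+\mathrm{bias}_m^2)+C\sum_{k=m+1}^Me^{-ck}\,\mathrm{pen}_k^2+CR^2e^{-c\sqrt n},
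$$
*where $C,c>0$ depend only on $D,\zeta,L$.*

*Proof.* On $\mathcal E_k$ we have
$$
|\widehat A_k(g_k)|\le|A_k(g_k)|+Z_k\le|A_k(\widehat g_k)|+Z_k\le|\widehat A_k(\widehat g_k)|+2\widehat t_k,
$$
so $g_k\in\widehat S_k$. On the same event, every $h\in\widehat S_k$ satisfies
$$
|A_k(h)|\le|\widehat A_k(g_k)|+2\widehat t_k+Z_k\le|A_k(g_k)|+4\widehat t_k,
$$
so $\widehat S_k\subset S_k$. Hence $\|\widehat g_k-g_k\|_\omega\le\widehat{\mathrm{pen}}_k\le\mathrm{pen}_k$ on $\mathcal E_k$.

Let $J$ be the smallest $k\in\{m,\dots,M+1\}$ such that $\mathcal E_j$ holds for all $k\le j\le M$. On $\{J=k\}$ with $k\le M$, Lemma 2.1 applied at $k$ bounds the squared loss by $50(\mathrm{pen}_k^2+\mathrm{bias}_m^2)$. On $\{J=M+1\}$ the squared loss is at most $4R^2$. For $k>m$ we have $\{J=k\}\subset\mathcal E_{k-1}^c$, and Proposition 2.2 completes the proof. ∎

**Remark 2.1.** The quantity $\mathrm{pen}_m$ measures how far noise of size $\sqrt{m/n}$ can move a solution of the nonlinear equations in $\mathcal H_m$. It takes the place of the standard deviation in the usual trade-off with the bias. Since it never exceeds $2R$, the random upper limit on the dimension used in [11] is not needed.

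## 3. Minimax-optimality

### 3.1. Notations and basic assumptions

Three further sequences describe the problem: $\beta$ for the smoothness of $g$, $\gamma$ for the ill-posedness and $\nu$ for the nonlinearity. The estimator uses none of them.

**Assumption 3.1.** The sequences $\beta$, $1/\gamma$, $\nu$ and $\beta/\omega$ are nondecreasing and equal to one at $j=1$. Moreover, $\alpha\le\beta$ and $\alpha_j/\beta_j\to0$.

For a bounded linear operator $T$ between the two $L^2$-spaces, let $T_m\delta$ be the vector of the first $\ell_m$ coefficients of $T\delta$. Put
$$
Q_m(h)=A_m(h)-T_m(h-g),\qquad N_m(z)=\inf_{v\in V_m}\big\{\|v\|+\gamma_m^{-1}|z-T_mv|\big\}.
$$
Then $N_m$ is a norm on $\mathbb R^{\ell_m}$, and $N_m(z)\le|z|/\gamma_m$. It measures the size of a perturbation of the unknown function that would explain the residual $z$.

**Assumption 3.2.** There is a bounded linear operator $T$ such that for all $m\ge1$:

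1. $\|v\|\le D\gamma_m^{-1}|T_mv|$ for all $v\in V_m$;
2. $N_m(T_m\delta)\le D\|\delta\|$ for all $\delta\in L^2$;
3. $N_m(Q_m(h))\le D\nu_m\|h-g\|^2$ for all $h\in\mathcal H$.

Let $\mathcal P$ be the class of pairs $(P,g)$ that satisfy (1.1), Assumptions 2.1 and 3.2, and the bounds $\|g\|_\alpha\le R/2$ and $\|g\|_\beta\le r$.

**Remark 3.1.** The first condition bounds the sieve measure of ill-posedness of [3] by $D/\gamma_m$. The second follows from the usual link condition $\|T\delta\|\le(D-1)\|\delta\|_\gamma$ of [8], by taking $v=\Pi_m\delta$.

The third can be checked on the density. Let $f$ be continuously differentiable in $y$, and take $T\delta(w)=\int f(g(x),x,w)\delta(x)\,dx$. Taylor's formula gives
$$
N_m(Q_m(h))\le\tfrac12\|h-g\|^2\sup_{y,x}N_m(z_m(y,x)),
$$
where $z_m(y,x)$ collects the first $\ell_m$ coefficients of $\partial_yf(y,x,\cdot)$. In the following cases the bounds are understood uniformly in $(y,x)$, and $D$ is taken large enough.

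- **(a)** If $\partial_yf(y,x,\cdot)$ is bounded in $L^2$, one can take $\nu=1/\gamma$. This corresponds to the setting of [5, 18].

For the next two cases let $\ell_m=m$, and suppose that $\|v\|^2\le C\sum_{k\le m}\gamma_k^{-2}[Tv]_k^2$ on $V_m$. Then $N_m(z)^2\le C\sum_{k\le m}\gamma_k^{-2}z_k^2$.

- **(b)** If $\gamma_j=j^{-a}$ and $\sum_kk^{2t}[\partial_yf(y,x,\cdot)]_k^2\le C$ for some $0\le t\le a$, one can take $\nu_m=m^{a-t}$.
- **(c)** If $|[\partial_yf(y,x,\cdot)]_k|\le C\gamma_k$, one can take $\nu_m=\sqrt m$, however fast $\gamma$ decays.

Case (c) is related to the range invariance conditions of deterministic regularization theory [19].

Our positive results hold under the condition
$$
\nu_j/\alpha_j\to0. \tag{3.1}
$$
Given (3.1), let $j_0\ge1$ be the smallest integer such that $32D^4R\nu_j\le\alpha_j$ for all $j>j_0$, and put $\varepsilon_0=(2D^2\nu_{j_0})^{-1}$. Lemma B.1 shows that $g$ is the only zero of $A$ in $\mathcal H$ within distance $\varepsilon_0$. To exclude distant zeros, let $\mathcal P_\eta$ consist of the pairs in $\mathcal P$ with
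$$
|A_m(h)|\ge\eta\quad\text{for all } m\ge1/\eta\text{ and all } h\in\mathcal H\text{ with }\|h-g\|>\varepsilon_0. \tag{3.2}
$$

This is ordinary identification, made uniform over the class. Indeed, $\mathcal H$ is compact and the continuous functions $|A_m|$ increase to $\|A\|$. So (3.2) holds for some $\eta>0$ as soon as $g$ is the only zero of $A$ in $\mathcal H$.

For small parameter spaces the condition is empty. If
$$
R\le R_*:=\Big(32D^4\sup_j\nu_j/\alpha_j\Big)^{-1},
$$
then $j_0=1$ and $2R<\varepsilon_0$, so $\mathcal P_\eta=\mathcal P$ for every $\eta$.

**Illustration 3.1.** Let $\alpha_j=j^{p_0}$, $\omega_j=j^s$ and $\nu_j=j^q$, with $p_0>1/2$, $0\le s\le p_0$ and $q\ge0$. Condition (3.1) reads $p_0>q$. With $a>0$, we consider three configurations modelled on those of [11]:

- **[P-P]** $\beta_j=j^p$ with $p>p_0$, and $\gamma_j=j^{-a}$;
- **[E-P]** $\beta_j=j^{p_0}\exp(j^p-1)$ with $p>0$, and $\gamma_j=j^{-a}$;
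- **[P-E]** $\beta_j=j^p$ with $p>p_0$, and $\gamma_j=\exp(1-j^a)$.

For the trigonometric basis on $[0,1]^d$, the weights $j^p$ describe periodic Sobolev smoothness of order $dp$.

### 3.2. Lower bounds

The lower bounds are proved in the following setting.

**Assumption 3.3.** We have $d'=d$, and $\psi_j=e_j$ is the real trigonometric basis ordered by increasing frequency. Moreover, $\sum_j\alpha_j^{-2}<\infty$. There is a density $k\ge1/2$ on $[0,1]^{2d}$ with uniform marginals such that $Kh(w)=\int k(x,w)h(x)\,dx$ satisfies $Ke_j=\lambda_je_j$ with $\lambda_j\asymp\gamma_j$.

Such a density exists in all three configurations. If $\sum_j\gamma_j<\infty$, take $k=1+\mu\sum_{j\ge2}\gamma_je_j(x)e_j(w)$ with $\mu$ small. If $\gamma_j=j^{-a}$, take $k=\frac12+\frac12G(x-w)$, where $G>0$ is the periodized Bessel kernel with Fourier coefficients $(1+4\pi^2|\xi|^2)^{-ad/2}$.

Define
$$
R_n^*=\sup_{m\ge1}\min\Big(\frac{\omega_m^2}{\beta_m^2},\ \sum_{j\le m}\frac{\omega_j^2}{n\gamma_j^2}\Big).
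$$
Below, $D_0$ is a constant depending only on $\tau$, $\alpha$, $\max(R,1)$ and the constants in Assumption 3.3. Infima are taken over all estimators. The next two theorems are proved in Appendix E.

**Theorem 3.1.** *Let Assumptions 3.1 and 3.3 and condition (3.1) hold, and let $D\ge D_0$. There are $\eta_0,c>0$ such that for all $\eta\le\eta_0$ and all $n$,*
$$
\inf_{\widetilde g}\sup_{(P,g)\in\mathcal P_\eta}\mathbb E\|\widetilde g-g\|_\omega^2\ge cR_n^*.
$$

When the nonlinearity dominates the smoothness, the situation is entirely different.

**Theorem 3.2.** *Let Assumptions 3.1 and 3.3 hold, and let $D\ge D_0$. Suppose that $\gamma_j\nu_j\le C\gamma_m\nu_m$ for all $j\ge m$, and that*
$$
\limsup_{j\to\infty}\nu_j/\beta_j=\infty.
$$
*Then the following hold for all $r,R>0$.*

1. *We have $\inf_{n}\inf_{\widetilde g}\sup_{(P,g)\in\mathcal P}\mathbb E\|\widetilde g-g\|^2>0$.*
2. *There is a pair $(P,0)\in\mathcal P$ with an injective derivative $T$ for which $A$ has zeros $h_i\ne0$ with $\|h_i\|_\beta\to0$.*

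The second part shows that injectivity of the derivative does not imply local identification in model (1.1) itself. The counterexample in [5] concerns an abstract nonlinear map. With $\gamma_j=e^{1-j}$, $\nu=\gamma^{-1/2}$ and $\beta_j=j\gamma_j^{-1/4}$, our construction gives a $C^\infty$ density whose solutions accumulate in the $C^\infty$ topology.

**Remark 3.2.** Case (c) of Remark 3.1 reaches beyond the classical conditions. Let $(X,W)$ have density $k$. Let $U$ be independent of $(X,W)$, with distribution function $F$ and a smooth positive density $u$. Suppose that $F(0)=\tau$, that $u'$ is bounded and that $u'(0)\neq0$. Then
$$
A(h)=K(F(h-g)-\tau),\qquad T=u(0)K.
$$
The function $g$ is the only zero of $A$, and case (c) applies.

For $j\ge2$ and small $\epsilon$, consider two perturbations of $g$. In each line the lower bound is obtained by integrating over $w$:
$$
\begin{aligned}
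h&=g+\epsilon e_j: & \|A(h)\|&\ge c\epsilon^2, & \|T(h-g)\|&\le C\epsilon\gamma_j,\\
h&=g+F^{-1}(\tau+\epsilon e_j): & \|A(h)\|&\le C\epsilon\gamma_j, & \|T(h-g)\|&\ge c\epsilon^2.
\end{aligned}
$$
If $\epsilon$ is a small multiple of $j^{-p}$, both perturbations lie in any given Sobolev ball of order $dp$. Thus neither norm controls the other in [P-P] with $p<a$, or in [P-E]. The source condition fails on these classes as well. The results below nevertheless give the minimax rate for every $p>1/2$.

### 3.3. Minimax-optimality of the data-driven estimation procedure

The main analytic step is to bound the bias and the penalty. It is carried out in Appendices B and D.

**Proposition 3.3.** *Let Assumption 3.1 and condition (3.1) hold. There are constants $m_0$ and $C$, independent of $n$, such that for all $(P,g)\in\mathcal P_\eta$ and $m_0\le k\le M$,*
$$
\|g_k-g\|_\omega\le C\frac{\omega_k}{\beta_k},\qquad \mathrm{pen}_k\le C\omega_k\Big(\frac1{\beta_k}+\frac1{\gamma_k}\sqrt{\frac kn}\Big).
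$$

Define
$$
R_n^\diamond=\min_{1\le m\le M}\ \omega_m^2\max\Big(\frac1{\beta_m^2},\ \frac m{n\gamma_m^2}\Big).
$$

**Theorem 3.4.** *Let Assumption 3.1 and condition (3.1) hold. Suppose that $\log\beta_j=o(j)$ or $\log(\omega_j/\gamma_j)=o(j)$. Then, for a constant $C$ independent of $n$,*
$$
\sup_{(P,g)\in\mathcal P_\eta}\mathbb E\|\widehat g_{\widehat m}-g\|_\omega^2\le CR_n^\diamond .
$$

*Proof.* Let $m$ attain the minimum in $R_n^\diamond$. If $m<m_0$, then $R_n^\diamond\ge\beta_{m_0}^{-2}$, and the trivial bound $4R^2$ suffices.

Let $m\ge m_0$. We insert Proposition 3.3 and $\mathrm{pen}_k\le2R$ into Theorem 2.3. Since $\omega/\beta$ is nonincreasing and $e^{-c\sqrt n}\le C/n\le CR_n^\diamond$, the risk is at most
$$
CR_n^\diamond+C\sum_{k>m}e^{-ck}\min\Big(1,\frac{k\omega_k^2}{n\gamma_k^2}\Big).
$$
If $\log\beta_j=o(j)$, the sum is at most $Ce^{-cm}\le C\beta_m^{-2}$. If $\log(\omega_j/\gamma_j)=o(j)$, it is at most $C/n$. Both bounds are at most $CR_n^\diamond$. ∎

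We now return to the three configurations.

**Corollary 3.5.** *Consider Illustration 3.1 with the trigonometric basis and $D\ge D_0$.*

1. *Let $p_0>q$ and $\eta\le\eta_0$. The minimax risk over $\mathcal P_\eta$ has the order shown below, and $\widehat g_{\widehat m}$ attains it up to a constant. If $R\le R_*$, the same holds over $\mathcal P$.*

| Configuration | Minimax risk |
|---|---|
| [P-P] | $n^{-2(p-s)/(2p+2a+1)}$ |
| [E-P] | $n^{-1}(\log n)^{(2a+2s+1)/p}$ |
| [P-E] | $(\log n)^{-2(p-s)/a}$ |

2. *In [P-P] with $p<q\le a$, and in [P-E] with $p<q$, the minimax risk over $\mathcal P$ does not tend to zero, whatever the values of $p_0$, $r$ and $R$.*

*Proof.* The growth condition of Theorem 3.4 holds in each case, so for the first part it suffices to evaluate $R_n^\diamond$ and $R_n^*$ for large $n$.

In [P-P], take $m\asymp n^{1/(2p+2a+1)}$ in both quantities. In [E-P], take $m=\lceil(\log n)^{1/p}\rceil$ in $R_n^\diamond$ and $m=\lfloor(\frac14\log n)^{1/p}\rfloor$ in $R_n^*$. In [P-E], take $m=\lfloor(\frac14\log n)^{1/a}\rfloor$ in $R_n^\diamond$ and $m=\lceil(\log n)^{1/a}\rceil$ in $R_n^*$. The upper and lower bounds then have the stated order.

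The second part follows from Theorem 3.2. ∎

**Remark 3.3.** For the integrated squared error and $p>1/2$, a parameter space as in the first part exists exactly when $p>q$. One estimator then adapts to every $p>p_0$, to every $q<p_0$, and to the unknown type and degree of ill-posedness. By Theorem 3.2, the restriction $p\ge a$ in [5, 18] cannot be lowered under case (a) of Remark 3.1 alone. Under cases (b) and (c) it can.

We do not decide the borderline case $p=q$. If both $\beta$ and $\omega/\gamma$ grow exponentially, Theorem 2.3 and Proposition 3.3 still apply, but we do not claim optimality. Finally, (2.1) involves nonconvex optimization, as does $\widehat g_m$ itself, and we make no claim about computing time.

## APPENDIX

## A. Notation

The constants $C,c>0$ may change from line to line. They never depend on $n$, on $m$, or on the pair $(P,g)$ within the class considered. We use two standard tools.

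**Talagrand's inequality** [20, 23]. Let $\mathcal F$ be a countable class of centred functions of i.i.d. variables $\Xi_1,\dots,\Xi_N$, each bounded by $b$ and of variance at most $v$. Then $Z=\sup_{\phi\in\mathcal F}|N^{-1}\sum_i\phi(\Xi_i)|$ satisfies
$$
P(|Z-\mathbb EZ|\ge t)\le C\exp\Big(-\frac{cNt^2}{v+b\,\mathbb EZ+bt}\Big),\qquad t>0, \tag{A.1}
$$
with universal constants.

**Covering numbers** [24, Section 2.6]. The sets $\{(y,x):y\le h(x)\}$ with $h\in V_m$ form a class of VC dimension at most $m+1$. Hence, for every probability measure and $0<\epsilon<1$, their indicators have an $\epsilon$-net in $L^2$ with at most $(C/\epsilon)^{Cm}$ elements.

**Measurability.** For $\sigma\in\{-1,1\}^n$, consider the convex cell of those $h\in\mathcal H_m$ for which $Y_i\le h(X_i)$ holds exactly when $\sigma_i=1$. Put
$$
s_\sigma=\max_{h\in\mathcal H_m}\min_i\sigma_i(h(X_i)-Y_i).
$$
The cell is empty if $s_\sigma<0$ and has interior points if $s_\sigma>0$. Shifting $(Y_i)$ by $t\sigma$ lowers $s_\sigma$ by $t$, so $P(s_\sigma=0)=0$ by Fubini's theorem.

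Almost surely, each nonempty cell therefore lies in the closure of its interior. All empirical suprema, minima and diameters can then be taken over a fixed countable dense subset of $\mathcal H_m$. We let $\widehat g_m$ be the first minimizer in that subset.

## B. Preliminary results

The first lemma is a stability estimate. For $\nu=1/\gamma$, the balancing of frequencies in its proof is related to the interpolation arguments of [5, 22].

**Lemma B.1.** *Let Assumption 3.1 and condition (3.1) hold, and let $(P,g)\in\mathcal P$. For all $h\in\mathcal H$ with $\|h-g\|\le\varepsilon_0$ and all $m\ge1$,*
$$
\|h-g\|\le4D^2\big(\gamma_m^{-1}|A_m(h)|+\|\Pi_m^\perp(h-g)\|\big).
$$

*Proof.* For $v,v'\in V_m$, the first part of Assumption 3.2 gives
$$
\|v\|\le\|v'\|+D\gamma_m^{-1}|T_mv-T_mv'|.
$$
Hence $\|v\|\le DN_m(T_mv)$. Let $\delta=h-g$, which we may assume is nonzero. We apply this bound to $v=\Pi_m\delta$, using
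$$
T_m\Pi_m\delta=A_m(h)-Q_m(h)-T_m\Pi_m^\perp\delta.
$$
The other two parts of Assumption 3.2 then yield, for every $m$,
$$
\|\delta\|\le D\gamma_m^{-1}|A_m(h)|+D^2\nu_m\|\delta\|^2+2D^2\|\Pi_m^\perp\delta\|. \tag{B.1}
$$

Let $j\ge1$ be the smallest integer with $\alpha_{j+1}\|\delta\|\ge16D^2R$. We claim that
$$
2D^2\|\Pi_j^\perp\delta\|\le\tfrac14\|\delta\|,\qquad D^2\nu_j\|\delta\|\le\tfrac12. \tag{B.2}
$$
The first inequality follows from $\|\Pi_j^\perp\delta\|\le2R/\alpha_{j+1}$. If $j\le j_0$, the second follows from $\|\delta\|\le\varepsilon_0$. If $j>j_0$, the minimality of $j$ gives $\alpha_j\|\delta\|<16D^2R$, so that
$$
D^2\nu_j\|\delta\|\le16D^4R\nu_j/\alpha_j\le\tfrac12.
$$

If $m\le j$, then $\nu_m\le\nu_j$, so the quadratic term in (B.1) is at most $\|\delta\|/2$ and the assertion follows. If $m>j$, we use (B.1) at $j$ together with (B.2) and obtain
$$
\|\delta\|\le4D\gamma_j^{-1}|A_j(h)|\le4D\gamma_m^{-1}|A_m(h)|. \qquad ∎
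$$

For rough $g$, the residual $|A_m(\Pi_mg)|$ can be much larger than $\gamma_m\|\Pi_m^\perp g\|$, because of the quadratic term. The next lemma shows that a small correction within $V_m$ removes this excess.

**Lemma B.2.** *Let $(P,g)\in\mathcal P$ and $b=\|\Pi_m^\perp g\|$. If $5D^4\nu_mb\le1$ and $4D^2\alpha_mb\le R$, then*
$$
|A_m(g_m)|\le2D\gamma_mb.
$$

*Proof.* Let $G:\mathbb R^{\ell_m}\to V_m$ be the least squares inverse of the restriction of $T_m$ to $V_m$. Its norm is at most $D/\gamma_m$. For any $v'\in V_m$ we have
$$
Gz=v'+G(z-T_mv'),\qquad |z-T_mGz|\le|z-T_mv'|.
$$
Taking the infimum over $v'$ gives
$$
\|Gz\|\le DN_m(z),\qquad |z-T_mGz|\le\gamma_mN_m(z). \tag{B.3}
$$

Let $\mathcal B=\{v\in V_m:\|v\|\le2D^2b\}$. For $v\in\mathcal B$, the function $h_v=\Pi_mg+v$ belongs to $\mathcal H_m$, since
$$
\|h_v\|_\alpha\le R/2+2D^2\alpha_mb\le R.
$$
Put
$$
z(v)=A_m(h_v)-T_mv=Q_m(h_v)-T_m\Pi_m^\perp g.
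$$
Since $\|h_v-g\|^2=\|v\|^2+b^2\le5D^4b^2$, Assumption 3.2 gives
$$
N_m(z(v))\le5D^5\nu_mb^2+Db\le2Db.
$$

By (B.3), the continuous map $v\mapsto-Gz(v)$ sends $\mathcal B$ into itself. Brouwer's theorem provides a fixed point $v$. At this point $A_m(h_v)=z(v)-T_mGz(v)$, whose norm is at most $2D\gamma_mb$ by (B.3). The assertion follows because $g_m$ minimizes $|A_m|$ over $\mathcal H_m$. ∎

## C. Proof of Proposition 2.2

Let $N=n/2$. Let $\widehat A'_m$ and $\widehat A''_m$ be the empirical operators of the even and odd observations, and let $Z'_m$ and $Z''_m$ be the corresponding versions of $Z_m$. Then
$$
\widehat\Delta_m=\tfrac12\sup_{h\in\mathcal H_m}|\widehat A'_m(h)-\widehat A''_m(h)|.
$$
Both $Z_m$ and $\widehat\Delta_m$ are at most $(Z'_m+Z''_m)/2$. Jensen's inequality, applied conditionally on the even observations, gives $\mathbb EZ'_m\le2\mathbb E\widehat\Delta_m$. Thus
$$
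\mathbb EZ_m\le2\mathbb E\widehat\Delta_m\le2\mathbb EZ'_m. \tag{C.1}
$$

We next bound $\mathbb EZ'_m$. It is the expected supremum of the empirical process indexed by
$$
\phi_{h,\theta}(y,x,w)=(\mathbb 1\{y\le h(x)\}-\tau)\,\theta^t\psi_{(m)}(w),\qquad h\in\mathcal H_m,\ |\theta|\le1.
$$
Let $P_N$ be the empirical measure of the even observations, and let $\Lambda$ be the largest eigenvalue of $P_N(\psi_{(m)}\psi_{(m)}^t)$. The class contains zero, and each of its elements has $L^2(P_N)$-norm at most $\sqrt\Lambda$.

Take an $\epsilon$-net of the unit ball of $\mathbb R^{\ell_m}$ with at most $(3/\epsilon)^{\ell_m}$ points. For each net point $\theta_0$, the measure $(\theta_0^t\psi_{(m)})^2P_N$ has mass at most $\Lambda$. By Appendix A, the indicators have an $\epsilon\sqrt\Lambda$-net with at most $(C/\epsilon)^{Cm}$ elements in the $L^2$-space of this measure. Together these form a $2\epsilon\sqrt\Lambda$-net of the whole class in $L^2(P_N)$, with logarithmic cardinality at most $Cm\log(C/\epsilon)$.

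Symmetrization and Dudley's entropy bound [24, Lemma 2.3.1 and Corollary 2.2.8] now give
$$
\mathbb EZ'_m\le C\sqrt{m/n}\;\mathbb E\sqrt\Lambda.
$$
The matrix $\mathbb E\,\psi_{(m)}(W)\psi_{(m)}(W)^t$ has norm at most $D$. Bounding the empirical deviation from it in Frobenius norm, and using $m\le\sqrt n$, we get
$$
\mathbb E\Lambda\le D+\big(\mathbb E|\psi_{(m)}(W)|^4/N\big)^{1/2}\le D+\zeta^2\ell_m/\sqrt N\le C.
$$
Therefore all terms in (C.1) are at most $C\sqrt{m/n}$.

We apply (A.1) to $Z_m$, and also to $2\widehat\Delta_m$, which is a supremum of averages over $N$ i.i.d. pairs of observations. In both cases the functions are centred, bounded by $2\zeta\sqrt{\ell_m}$ and of variance at most $2D$. For deviations of order $\sqrt{m/n}$, the denominator in (A.1) is at most $C(1+m/\sqrt n)\le C$. With $t=\frac13\sqrt{m/n}$, it follows that
$$
|Z_m-\mathbb EZ_m|\le t\quad\text{and}\quad|\widehat\Delta_m-\mathbb E\widehat\Delta_m|\le t
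$$
outside an event of probability at most $Ce^{-cm}$. When both inequalities hold, (C.1) gives
$$
Z_m\le2\mathbb E\widehat\Delta_m+t\le2\widehat\Delta_m+3t=\widehat t_m\le2\mathbb E\widehat\Delta_m+5t\le\kappa\sqrt{m/n}. \qquad ∎
$$

## D. Proof of Proposition 3.3

We have $\|\Pi_k^\perp g\|\le r/\beta_k$, $\alpha_k/\beta_k\to0$ and $\nu_k/\beta_k\to0$. Hence there is $m_0\ge1/\eta$ such that Lemma B.2 applies to all $k\ge m_0$, uniformly over $\mathcal P_\eta$. For these $k$,
$$
|A_k(g_k)|\le2Dr\gamma_k/\beta_k. \tag{D.1}
$$

Let $h\in\mathcal H_k$. If $\|h-g\|\le\varepsilon_0$, we use Lemma B.1 with $\Pi_k^\perp(h-g)=-\Pi_k^\perp g$. Otherwise (3.2) gives $\|h-g\|\le2R\le(2R/\eta)|A_k(h)|$. In both cases
$$
\|h-g\|\le C\big(\gamma_k^{-1}|A_k(h)|+\beta_k^{-1}\big).
$$
Since $\omega$ is nondecreasing and $\omega/\beta$ is nonincreasing,
$$
\|h-g\|_\omega\le\omega_k\|h-\Pi_kg\|+r\frac{\omega_k}{\beta_k}\le C\omega_k\big(\gamma_k^{-1}|A_k(h)|+\beta_k^{-1}\big).
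$$
For $h=g_k$, this and (D.1) give the first assertion. For $h\in S_k$ we have $|A_k(h)|\le2Dr\gamma_k/\beta_k+4\kappa\sqrt{k/n}$, which gives the second. ∎

## E. Proofs of Theorems 3.1 and 3.2

All $h\in\mathcal H$ are bounded by
$$
B=\sqrt2\,\max(R,1)\Big(\sum_j\alpha_j^{-2}\Big)^{1/2}.
$$
Fix a smooth positive density $u$ with Gaussian tails and $\int_{-\infty}^0u=\tau$, which equals a constant $u_0$ on $[-2B,2B]$.

Suppose that $T$ is diagonal with eigenvalues $\pm u_0\lambda_j$. Then the first two parts of Assumption 3.2 hold for all $D\ge D_0$, with $D_0\ge1$ suitably chosen. The first follows from $\lambda_j\ge c\gamma_m$ for $j\le m$. For the second, take $v=\Pi_m\delta$ and use $\lambda_j\le C\gamma_m$ for $j>m$. Moreover, the coefficient vector $z$ of $e_j$ satisfies
$$
N_m(z)\le C/\gamma_{\min(j,m)}. \tag{E.1}
$$
To see this, take $v=\pm e_j/(u_0\lambda_j)$ if $j\le m$, and $v=0$ otherwise.

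**Proof of Theorem 3.1.** We use a reduced-form submodel, as Chen and Reiss [8] do for mean regression. Let $\|g\|_\beta\le\min(r,R/2)$. Let $(X,W)$ have density $k$, and let $Y=Kg(W)+V$, where $V$ is independent of $(X,W)$ with density $u$.

For $h\in\mathcal H$ we have $|h(x)-Kg(w)|\le2B$, and therefore
$$
A(h)=u_0K(h-g).
$$
Thus (1.1) holds, and Assumption 3.2 holds with $T=u_0K$ and $Q_m=0$.

Choose $m_1$ with $2R/\alpha_{m_1}\le\varepsilon_0/2$. For $m\ge m_1$ and $h\in\mathcal H$ with $\|h-g\|>\varepsilon_0$,
$$
|A_m(h)|\ge c\gamma_{m_1}\|\Pi_{m_1}(h-g)\|\ge c\gamma_{m_1}\varepsilon_0/2.
$$
The whole submodel therefore lies in $\mathcal P_\eta$ for all $\eta\le\eta_0$, with $\eta_0$ small enough. Since $(\log u)''$ is bounded, the Kullback–Leibler divergence between the samples generated by $g$ and $g'$ is at most $Cn\|K(g-g')\|^2$.

Fix $m$ and a small $\epsilon>0$, and put
$$
\Sigma=\sum_{j\le m}\frac{\omega_j^2}{n\gamma_j^2},\qquad \rho_j^2=\frac{\epsilon^2}{n\gamma_j^2}\min\Big(1,\frac{\omega_m^2}{\beta_m^2\Sigma}\Big).
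$$
For $\sigma\in\{-1,1\}^m$ let $g^\sigma=\sum_{j\le m}\sigma_j\rho_je_j$. Since $\beta/\omega$ is nondecreasing, $\|g^\sigma\|_\beta\le\epsilon$.

Changing one sign gives a divergence of at most $C\epsilon^2$. For $\epsilon$ small, Pinsker's inequality then bounds the total variation distance by $1/2$. Following Assouad's method, we average over $\sigma$ and apply the two-point bound in each coordinate. The maximal risk of any estimator is at least
$$
\frac14\sum_{j\le m}\omega_j^2\rho_j^2=\frac{\epsilon^2}4\min\Big(\Sigma,\frac{\omega_m^2}{\beta_m^2}\Big).
$$
As $\epsilon$ does not depend on $m$ or $n$, the theorem follows. ∎

**Proof of Theorem 3.2.** Choose indices $2\le j_1<j_2<\cdots$ with $\nu_{j_i}\ge4^i\beta_{j_i}$, such that the $e_{j_i}$ have pairwise different frequencies. Put
$$
\theta_i=\mu2^{-i}\gamma_{j_i}\nu_{j_i},\qquad \epsilon_i=-2u_0\lambda_{j_i}/\theta_i,\qquad h_i=\epsilon_ie_{j_i},
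$$
where $\mu>0$ is small. Then $\|h_i\|_\beta\le C2^{-i}/\mu\to0$.

Let $u_1$ be smooth and compactly supported, with $u_1(y)=y$ on $[-B,B]$ and $\int_{-\infty}^0u_1=\int_0^\infty u_1=0$. For a set $I\subset\mathbb N$ and functions $\chi_i$ bounded by $2$, define
$$
f(y,x,w)=u(y)k(x,w)+u_1(y)\sum_{i\in I}\theta_i\chi_i(x)e_{j_i}(w).
$$
The sequence $\gamma\nu$ is bounded, so the sum is bounded by $C\mu$. Since $k\ge1/2$, the function $f$ is a probability density for $\mu$ small, and $W$ is uniform under it. For $h\in\mathcal H$, integration in $y$ gives
$$
A(h)=u_0Kh+\frac12\sum_{i\in I}\theta_i\langle\chi_i,h^2\rangle e_{j_i}. \tag{E.2}
$$

Thus $A(0)=0$, and the derivative at zero is the injective operator $T=u_0K$. By (E.1), the monotonicity of $\nu$ and the hypothesis on $\gamma\nu$,
$$
N_m(Q_m(h))\le C\|h\|^2\sum_{i\in I}\frac{\theta_i}{\gamma_{\min(j_i,m)}}\le C\mu\,\nu_m\|h\|^2. \tag{E.3}
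$$
For $\mu$ small enough, it follows that $(P,0)\in\mathcal P$.

For the second assertion, take $I=\mathbb N$ and $\chi_i=2(e_{j_i}^2-1)$. Each $\chi_i$ is $\pm2$ times a cosine of twice the frequency of $e_{j_i}$. Hence $\langle\chi_i,e_{j_l}^2\rangle=\mathbb 1\{i=l\}$. For all large $i$ we have $h_i\in\mathcal H$, and (E.2) gives
$$
A(h_i)=\big(u_0\lambda_{j_i}\epsilon_i+\tfrac12\theta_i\epsilon_i^2\big)e_{j_i}=0.
$$

For the first assertion, take $I=\{i\}$ and $\chi_i=1$, with $i$ so large that $\|h_i\|_\beta\le\min(r,R/2)$. Again $A(h_i)=0$. Expanding (E.2) around $h_i$ gives
$$
A(h)=T'(h-h_i)+\tfrac12\theta_i\|h-h_i\|^2e_{j_i},\qquad h\in\mathcal H.
$$
Here $T'$ agrees with $T$, except that its eigenvalue at $e_{j_i}$ is
$$
u_0\lambda_{j_i}+\theta_i\epsilon_i=-u_0\lambda_{j_i}.
$$
So (E.1) and the argument for (E.3) apply with $T'$ and $h_i$ in place of $T$ and $0$. Both $(P,0)$ and $(P,h_i)$ therefore belong to $\mathcal P$. They generate the same data, so for every $n$ the maximal risk of any estimator is at least $\|h_i\|^2/4>0$. ∎

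## References

[1] Asin, N. and Johannes, J. (2016). Adaptive non-parametric instrumental regression in the presence of dependence. arXiv:1604.01992.

[2] Bartlett, P. L., Boucheron, S. and Lugosi, G. (2002). Model selection and error estimation. *Mach. Learn.* **48** 85–113.

[3] Blundell, R., Chen, X. and Kristensen, D. (2007). Semi-nonparametric IV estimation of shape-invariant Engel curves. *Econometrica* **75** 1613–1669.

[4] Breunig, C. and Johannes, J. (2016). Adaptive estimation of functionals in nonparametric instrumental regression. *Econometric Theory* **32** 612–654.

[5] Chen, X., Chernozhukov, V., Lee, S. and Newey, W. K. (2014). Local identification of nonparametric and semiparametric models. *Econometrica* **82** 785–809.

[6] Chen, X., Christensen, T. and Kankanala, S. (2025). Adaptive estimation and uniform confidence bands for nonparametric structural functions and elasticities. *Rev. Econ. Stud.* **92** 162–196.

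[7] Chen, X. and Pouzo, D. (2012). Estimation of nonparametric conditional moment models with possibly nonsmooth generalized residuals. *Econometrica* **80** 277–321.

[8] Chen, X. and Reiss, M. (2011). On rate optimality for ill-posed inverse problems in econometrics. *Econometric Theory* **27** 497–521.

[9] Chernozhukov, V. and Hansen, C. (2005). An IV model of quantile treatment effects. *Econometrica* **73** 245–261.

[10] Chernozhukov, V., Imbens, G. W. and Newey, W. K. (2007). Instrumental variable estimation of nonseparable models. *J. Econometrics* **139** 4–14.

[11] Comte, F. and Johannes, J. (2012). Adaptive functional linear regression. *Ann. Statist.* **40** 2765–2797.

[12] Dunker, F. (2021). Adaptive estimation for some nonparametric instrumental variable models with full independence. *Electron. J. Stat.* **15** 6151–6190.

[13] Dunker, F., Florens, J.-P., Hohage, T., Johannes, J. and Mammen, E. (2014). Iterative estimation of solutions to noisy nonlinear operator equations in nonparametric instrumental regression. *J. Econometrics* **178** 444–455.

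[14] Gagliardini, P. and Scaillet, O. (2012). Nonparametric instrumental variable estimation of structural quantile effects. *Econometrica* **80** 1533–1562.

[15] Giordano, M. and Szabó, B. On adaptive posterior contraction rates in Bayesian nonlinear statistical inverse problems. arXiv:2612.42746.

[16] Goldenshluger, A. and Lepski, O. (2011). Bandwidth selection in kernel density estimation: Oracle inequalities and adaptive minimax optimality. *Ann. Statist.* **39** 1608–1632.

[17] Horowitz, J. L. (2014). Adaptive nonparametric instrumental variables estimation: Empirical choice of the regularization parameter. *J. Econometrics* **180** 158–173.

[18] Horowitz, J. L. and Lee, S. (2007). Nonparametric instrumental variables estimation of a quantile regression model. *Econometrica* **75** 1191–1208.

[19] Kaltenbacher, B., Neubauer, A. and Scherzer, O. (2008). *Iterative Regularization Methods for Nonlinear Ill-Posed Problems*. de Gruyter, Berlin.

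[20] Klein, T. and Rio, E. (2005). Concentration around the mean for maxima of empirical processes. *Ann. Probab.* **33** 1060–1077.

[21] Koltchinskii, V. (2006). Local Rademacher complexities and oracle inequalities in risk minimization. *Ann. Statist.* **34** 2593–2656.

[22] Stefanov, P. and Uhlmann, G. (2009). Linearizing non-linear inverse problems and an application to inverse backscattering. *J. Funct. Anal.* **256** 2842–2866.

[23] Talagrand, M. (1996). New concentration inequalities in product spaces. *Invent. Math.* **126** 505–563.

[24] van der Vaart, A. W. and Wellner, J. A. (1996). *Weak Convergence and Empirical Processes*. Springer, New York.

[25] Wang, S. (2026). Global polynomial-time estimation in statistical nonlinear inverse problems via generalized stability. arXiv:2601.09007.
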